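# A short proof of the Just–Ahn theorem on near-critical neuronal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Just and Ahn proved that a discrete neuronal network on a barely subcritical random digraph has a superpolynomially long attractor and a polynomially long transient. We give a short, self-contained proof. Its main new step is an independence argument showing that the firing pattern on a cycle often has almost full period. The proof also gives the exact orders of the transient length and of the logarithm of the attractor length. The lower bound on the attractor holds at the critical point as well.

## 1. Introduction

### The model

The model is due to Terman, Ahn, Wang and Just [7]. Fix positive integers $p_*\le p^*$ and $th_*\le th^*$. Let $D$ be the loop-free random digraph on $[n]$ in which each arc is present independently with probability $\pi=\lambda/n$.

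Each vertex $v$ independently receives a *mark*, consisting of:

- a refractory period $p_v$, uniform in $\{p_*,\dots,p^*\}$;
- an independent threshold $th_v$, uniform in $\{th_*,\dots,th^*\}$;
- an initial state $s_v(0)$, uniform in $\{0,\dots,p_v\}$.

A vertex *fires* when its state is $0$ and is *ready* when its state is $p_v$. If $s_v(t)<p_v$, then $s_v(t+1)=s_v(t)+1$. A vertex that is ready at time $t$ fires at time $t+1$ if at least $th_v$ of its in-neighbours fire at time $t$. Otherwise it stays ready.

The trajectory is eventually periodic. The *attractor length* $\alpha$ is its least eventual period. The *transient length* $\tau$ is the first time from which it is periodic.

Paths, walks and cycles are directed, and "a.a.s." means with probability tending to $1$. Constants may depend on the fixed parameters, and $n$ is assumed large.

### Previous work

The main theorem of Just and Ahn [5, Theorem 4] concerns $\lambda=1-n^{-\beta}$ with $0<\beta<1/4$. It states that a.a.s.:

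- $\alpha=\omega(n^k)$ for every fixed $k$, if $p^*=th^*=1$;
- $\tau=O(n^\beta\ln n)$;
- $\tau=\Omega(n^\beta)$, if $th^*=1$.

They leave the rest of the critical window open, in particular $\lambda=1$. I know of no other proof or later improvement. Numbering and comparisons below refer to the arXiv version of [5].

For critical one-input Kauffman networks, Bavisetty et al. [2] showed that the longest attractor typically has length $\exp((1/8+o(1))\ln^2 n)$. In that model cycles receive no outside input. Such input is the main difficulty here, because it can shorten the period of the pattern on a cycle.

### What is new

**Theorem 1.** *Fix $0<\beta<1/4$, and let $\varepsilon=n^{-\beta}$ and $\lambda=1-\varepsilon$. There are constants $a,A>0$ such that the following hold a.a.s.*

*(a) If $p^*=th^*=1$, then $\alpha\ge \exp(a\ln^2 n)$. This part holds for every $\lambda=\lambda(n)$ with $|\lambda-1|\le\varepsilon$, including $\lambda=1$.*

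*(b) $\tau\le A n^\beta\ln n$ and $\alpha\le\exp(A\ln^2 n)$.*

*(c) If $th^*=1$, then $\tau\ge a n^\beta\ln n$.*

This contains the Just–Ahn theorem. It also closes the logarithmic gap for $\tau$, determines the order of $\ln\alpha$, and extends the attractor lower bound through the critical point. The two proofs compare as follows.

| Part | Proof in [5] | Proof here |
|---|---|---|
| (a) | Uses Mertens' theorem to find cycles whose lengths are products of two primes. Then tracks the creation and destruction of intervals of uninterrupted firing. | Two distant stretches of a cycle are independent, so one cannot predict the other. No estimate on primes is needed. |
| (b) | Excludes six types of subgraph and imports the analysis of cyclic networks from [1]. | One subgraph count, and one identity that covers both cycles and paths. |
| (c) | Counts "straight" paths by a second moment. Then proves a conditional lemma on "forcing extensions" of their segments. | Attaches a path of fixed length to a deepest leaf of a random tree. |

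The proof of Theorem 1 occupies Sections 2–5 and relies on no cited result. Section 6 recovers Theorems 1 and 2 of [5] as a by-product. Theorems 3 and 5 of [5] concern other regimes and are not treated.

**Credit.** Several ideas are kept from [5] and reproved here: tracing firings backwards, the first-moment bound on paths, the persistence of nonconstant patterns on a cycle, the role of record refractory periods, and protecting a pulse by a stretch of ready vertices. Comparing random digraphs with branching processes is standard; see Karp [6]. The survival bound in Lemma 3 is a form of Kolmogorov's classical estimate. Comparing the least common multiple of cycle lengths with their product is an idea of Erdős and Turán [3].

## 2. Preliminaries

Put $r=p^*$. Let $x_v(t)$ be $1$ if $v$ fires at time $t$, and $0$ otherwise. Two facts follow directly from the update rule.

**(F1)** Two firings of $v$ are more than $p_v$ steps apart. If $v$ is not ready at a time $t\ge r$, then it fired at time $t-k$, where $k=s_v(t)<p_v$. So for $t\ge r$, the state $s_v(t)$ is determined by $x_v(t-r+1),\dots,x_v(t)$.

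**(F2)** If $v$ fires at time $t$, there is a walk $w_0\to\dots\to w_t=v$ in which each $w_i$ fires at time $i$.

Let $\mathcal T$ be the Galton–Watson tree with offspring distribution $\mathrm{Bin}(n,\pi)$. Give its vertices independent marks, and direct its arcs from child to parent.

For $R\subseteq[n]$ and $k\le\infty$, let $U_k(R)$ be the marked subgraph of $D$ formed by all walks of length at most $k$ that end in $R$. The subnetwork $U_\infty(R)$ receives no outside input, so it evolves on its own.

**Lemma 2.** *Let $M=|R|\sum_{j=0}^k\lambda^j$ be finite. There is a coupling under which, except with probability at most $(1+\lambda)(M^2/n)^{1/3}$, the graph $U_k(R)$ is the disjoint union of $|R|$ independent copies of $\mathcal T$, rooted at the vertices of $R$ and cut at depth $k$.*

*Proof.* Grow the trees breadth first, with roots labelled by $R$. To process an individual of depth less than $k$ with label $v$, toss a $\pi$-coin for each $u\in[n]$, and create a child labelled $u$ for each success.

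Until a label repeats, we may use the indicator of the arc $u\to v$ as the coin for $u\ne v$, and copy each individual's mark from its label. None of these variables has been examined before. If no label repeats, the forest is $U_k(R)$.

Put $m=(Mn)^{1/3}$. The forest has expected size $M$, so its size exceeds $m$ with probability at most $M/m$. While its size is at most $m$, there are at most $m$ processing steps, and each repeats a label with probability at most $m\pi$. The failure probability is therefore at most $M/m+m^2\pi$. ∎

## 3. Long attractors: proof of (a)

In this section $p^*=th^*=1$ and $|\lambda-1|\le\varepsilon$. Put $N=1/\varepsilon=n^\beta$. We consider only cycle lengths $\ell\in[\sqrt N,N]$, and all estimates are uniform in this range.

### One cycle

A *ring* is a cycle on $\mathbb Z/\ell\mathbb Z$, with arcs $i\to i+1$, together with disjoint marked trees $T_i$, where $T_i$ is rooted at $i$ and directed towards it. Put $h=\lfloor \ell/5\rfloor$. The ring is *shallow* if every $T_i$ has height less than $h$.

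In a shallow ring, (F2) shows that no vertex off the cycle fires at a time $t\ge h-1$. For such $t$,
$$x_i(t+1)=x_{i-1}(t)\,(1-x_i(t)).$$
It follows that at times $t\ge h$ no two consecutive cycle vertices fire, and hence $x_i(t+1)=x_{i-1}(t)$. So the pattern $y_i=x_i(h)$ rotates forever.

Let $d$ be the least period of the cyclic word $y$. Then $d$ divides $\ell$, and it divides every eventual period of the ring's trajectory. Call the ring *good* if it is shallow and $d>h$. In a good ring $\ell/d\in\{1,2,3,4\}$, so
$$\ell\mid 12d. \tag{1}$$

**Lemma 3.** *If the $T_i$ are independent copies of $\mathcal T$, the probability $g_\ell$ that the ring is good is at least a positive constant.*

*Proof.* **Step 1: the ring is shallow with probability bounded below.** Let $u_k$ be the probability that $\mathcal T$ has height at least $k$. Three terms of inclusion–exclusion give
$$u_{k+1}=1-(1-\pi u_k)^n\le \lambda u_k-\tbinom n2\pi^2u_k^2+\tbinom n3\pi^3u_k^3\le(1+\varepsilon)u_k-u_k^2/4 .$$
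Suppose $u_h>8/h$. Then $u_k>8\varepsilon$ for all $k\le h$. So $u_{k+1}\le u_k(1-u_k/8)$ for $k<h$, which gives $1/u_{k+1}\ge1/u_k+1/8$. Summing yields $1/u_h>h/8$, a contradiction.

Hence the ring is shallow with probability at least $(1-8/h)^\ell=e^{-40}+o(1)$. From now on, condition on shallowness. The $T_i$ remain independent and identically distributed, and the initial states remain independent fair bits.

**Step 2: $\mathbb P(d=1)\le 2^{1-\ell}$.** A nonconstant pattern on a cycle has a position with $(x_i(t),x_{i+1}(t))=(1,0)$. Whatever the outside input, this pair becomes $(0,1)$. So a nonconstant pattern stays nonconstant.

**Step 3: the event $F=\{2\le d\le h\}$ has probability at most $1/2$.** By rotational symmetry and the absence of consecutive ones, $\mathbb P(y_j=1)\le1/2$ for every $j$.

By induction on $t$, the value $x_i(t)$ depends only on $T_{i-t},\dots,T_i$. So the window $W=(y_1,\dots,y_{2h})$ depends only on $T_{1-h},\dots,T_{2h}$. Each $y_j$ with $3h<j\le4h$ depends only on $T_{2h+1},\dots,T_{4h}$. Since $5h\le\ell$, each such $y_j$ is independent of $W$.

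On $F$, however, $W$ determines all of $y$. Indeed, $d$ is then the least $k\in\{1,\dots,h\}$ such that $y_{i+k}=y_i$ for $1\le i\le h$, because these $h$ positions cover a full period. Also, on $F$, any $h$ consecutive positions contain a one.

Thus there is a function $J=J(W)$ with values in $\{3h+1,\dots,4h\}$ such that $y_J=1$ on $F$. By independence,
$$\mathbb P(F)\le\mathbb P(y_J=1)=\sum_j\mathbb P(J=j)\,\mathbb P(y_j=1)\le\tfrac12 .$$

The three steps give $g_\ell\ge e^{-40}/2-o(1)$. ∎

### Many cycles

Call a cycle $C$ of the complete digraph, with $\sqrt N\le|C|\le N$, *good* if $C\subseteq D$ and $U_\infty(V(C))$ is a good ring. By (1), the length of every good cycle divides $12\alpha$. Distinct good cycles are vertex-disjoint, since a ring contains only one cycle.

Conditioning on the presence of given arcs is the same as adding them to $D$. Let $C,C'$ be disjoint cycles of lengths $\ell,\ell'$. Apply Lemma 2 with $k=\lfloor N\rfloor$ and with $R=V(C)$ or $R=V(C)\cup V(C')$, and then add the cycle arcs. Here $M=O(N^2)=o(\sqrt n)$.

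When the coupling succeeds, a cycle is good exactly when the ring built from its trees is good, because cutting at depth $k\ge h$ reveals whether the ring is shallow and leaves a shallow ring intact. Therefore
$$\mathbb P(C\text{ good})=\pi^\ell(g_\ell+o(1)),\qquad 
\mathbb P(C,C'\text{ good})=\pi^{\ell+\ell'}(g_\ell g_{\ell'}+o(1)).$$

Let $X$ be the number of good cycles. There are $(1-o(1))n^\ell/\ell$ possible cycles of length $\ell$, and $1/3\le\lambda^\ell\le e$. Lemma 3 now gives
$$\mathbb EX=\Theta(\ln n),\qquad \mathbb E[X(X-1)]\le(1+o(1))(\mathbb EX)^2 .$$
By Chebyshev's inequality, $X\ge\mathbb EX/2$ a.a.s. So the product $\Pi$ of the lengths of the good cycles satisfies, a.a.s.,
$$\ln\Pi\ge \tfrac12X\ln N=\Omega(\ln^2n). \tag{2}$$

### From the product to the least common multiple

Let $\Lambda$ be the least common multiple of these lengths. Let $X_q$ count the good cycles whose length is divisible by $q$. A prime $b$ has exponent $\sum_{j\ge1} X_{b^j}$ in $\Pi$ and exponent $\sum_{j\ge1}\min(X_{b^j},1)$ in $\Lambda$. Hence
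$$\ln(\Pi/\Lambda)\le\sum_{q\ge2}(X_q-1)^+\ln q .$$

Put $\mu=e(1+\ln N)$. Then $\mathbb EX_q\le\sum_{\ell\le N,\ q\mid \ell}\lambda^\ell/\ell\le\mu/q$. Since good cycles are disjoint, also $\mathbb E[X_q(X_q-1)]\le(\mu/q)^2$. Both expectations bound $\mathbb E(X_q-1)^+$, so it is at most $(\mu/q)^{3/2}$.

The series $\sum q^{-3/2}\ln q$ converges, so $\mathbb E\ln(\Pi/\Lambda)=O(\ln^{3/2}n)$. By Markov's inequality, $\ln(\Pi/\Lambda)\le\ln^{7/4}n$ a.a.s. Since $\Lambda\mid12\alpha$, part (a) follows from (2). ∎

## 4. Upper bounds: proof of (b)

**Lemma 4.** *Let $\lambda=1-\varepsilon$, where $0<\varepsilon<1$ and $\varepsilon^4n\to\infty$. Put $B=((r+1)!)^r$. Then a.a.s. the cycles of $D$ are disjoint, $\tau=O(\varepsilon^{-1}\ln n)$, and $\alpha\le B\prod_C|C|$, where the product is over all cycles of $D$.*

*Proof.* **Step 1: the graph.** Let $L=\lceil2\varepsilon^{-1}\ln n\rceil$. The expected number of paths with $L$ arcs is at most $n\lambda^L\le1/n$. So we may assume that every path and cycle has at most $L$ vertices.

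Let $K$ be the set of vertices on or reachable from a cycle. Every $v\in K$ has an in-neighbour in $K$. Suppose some $v$ has two. Walk backwards in $K$ from $v$ through the first until a vertex repeats. Then walk backwards in $K$ from $v$ through the second until reaching any vertex already seen.

This gives $m$ vertices and $m+1$ distinct arcs, for some $m$. They are specified by the ordered list of vertices, the length of the first walk, and the two stopping vertices. So the probability that such a $v$ exists is at most
$$\sum_m n^m m^3\pi^{m+1}=O(\varepsilon^{-4}/n)=o(1).$$

We may therefore assume that each $v\in K$ has exactly one in-neighbour $v_1$ in $K$. In particular, the cycles are disjoint. Write $v_2,v_3,\dots$ for the further predecessors of $v$ in $K$. Every vertex of this sequence occurs among $v_1,\dots,v_L$.

**Step 2: most vertices copy their input.** A walk ending outside $K$ is a path. By (F2), no vertex outside $K$ fires at a time $t\ge L$. For such $t$, a firing of $v\in K$ at time $t+1$ requires $th_v=1$ and a firing of $v_1$ at time $t$.

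Call $v\in K$ a *record* if $p_v>p_{v_j}$ for all $j\ge1$. Put $t_0=2L+r$. We claim that every non-record $v$ satisfies
$$x_v(t+1)=\mathbf 1[th_v=1]\;x_{v_1}(t)\qquad(t\ge t_0). \tag{3}$$
Otherwise $v_1$ fires at time $t$ while $v$ is not ready. By (F1), $v$ fired at a time $t-k$ with $0\le k<p_v$. Choose $j\le L$ with $p_{v_j}\ge p_v$. Tracing both firings backwards shows that $v_j$ fired at times $t+1-j$ and $t-k-j$, both greater than $L$. These times are $k+1\le p_{v_j}$ apart, contradicting (F1).

**Step 3: periodicity.** A vertex $v$ on a cycle of length $\ell$ is not a record, since $v_\ell=v$. Apply (3) around the cycle. Either $x_v(t+\ell)=x_v(t)$ for all $t\ge t_0$, or $x_v(t+\ell)=0$ for all $t\ge t_0$. In both cases $x_v$ is $\ell$-periodic from time $t_0+L$.

Now follow a path leading away from the cycle. Suppose $x_{v_1}$ is $Q$-periodic from a time $S\ge t_0$.

- If $v$ is not a record, then $x_v$ is $Q$-periodic from time $S+1$, by (3).
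- If $v$ is a record, two of the $r+2$ states $s_v(S+iQ)$, $0\le i\le r+1$, coincide. So $x_v$ is $kQ$-periodic from time $S+rQ$, for some $1\le k\le r+1$.

The path has at most $L$ vertices. At most $r$ of them are records, since the refractory periods of successive records strictly increase. Hence all the periods obtained divide $B\ell$ and are at most $(r+1)^rL$, and every $x_v$ is periodic from time $O(L)$.

By (F1), the states are periodic $r$ steps later. Thus $\tau=O(L)$, and $\alpha$ divides $B\prod_C|C|$. ∎

For $\varepsilon=n^{-\beta}$ with $\beta<1/4$, Lemma 4 gives the bound on $\tau$ in (b).

For the bound on $\alpha$, note that $\sum_{\ell\ge1}\lambda^\ell/\ell=\beta\ln n$. The probability that $D$ has $k=\lceil\ln n\rceil$ disjoint cycles is therefore at most $(\beta\ln n)^k/k!\le(e\beta)^k=o(1)$. So $\alpha\le Bn^{\ln n}$ a.a.s. ∎

## 5. Long transients: proof of (c)

Here $th^*=1$. Call a finite marked tree *primed* if each of its last $r+1$ generations is a single vertex, the deepest of these initially fires, and the other $r$ are initially ready.

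**The root of a primed tree of height $H$ fires at time $H$ and never again.** Let $w_0\to\dots\to w_H$ be the path from the deepest vertex to the root. By (F2), a firing of $w_i$ at time $t$ requires an initial firing at depth $H-i+t$. So $w_i$ does not fire at any time $t\ge0$ in $[i-r,i-1]$.

It follows that $w_i$ is ready at time $i-1$. For $1\le i\le r$ this holds because it started ready, and for $i>r$ it holds by (F1). By induction, $w_i$ fires at time $i$. By (F2), the root cannot fire after time $H$.

Consequently, if some $U_\infty(\{v\})$ is a primed tree of height $H$, then $\tau>H$.

**Tall primed trees are not too rare.** Choose $\delta>0$ with $\beta+2\delta<1/4$, and put $h=\lceil\delta n^\beta\ln n\rceil$. Let $Z_k$ be the size of generation $k$ of $\mathcal T$.

The offspring mean and variance are both less than $1$. So $\mathcal T$ is almost surely finite, and $\mathbb EZ_{k+1}^2\le\mathbb EZ_k^2+1$. By Cauchy–Schwarz,
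$$\mathbb P(Z_h>0)\ge\frac{(\mathbb EZ_h)^2}{\mathbb EZ_h^2}\ge\frac{\lambda^{2h}}{h+1}=n^{-\beta-2\delta-o(1)}.$$

Given a finite ordered unmarked tree of height at least $h$, attach a path of $r+1$ new vertices below its first deepest leaf. This map is injective, since deleting the last $r+1$ generations undoes it. It multiplies the probability of the tree by $\rho^{r+1}$, where $\rho=\mathbb P(\mathrm{Bin}(n,\pi)=1)\to1/e$.

The marks make the new tree primed with probability at least $(r+1)^{-(r+1)}$. Hence
$$\mathbb P(\mathcal T\text{ is primed and has height at least }h)\ge n^{-\beta-2\delta-o(1)}.$$

**One of them occurs in $D$.** Apply Lemma 2 with $k=\infty$ and $|R|=\lceil n^{1/4}\rceil$. Then $M=|R|/\varepsilon=o(\sqrt n)$, so the coupling succeeds a.a.s. Since $\beta+2\delta<1/4$, a.a.s. one of the $|R|$ independent trees is primed and has height at least $h$. Thus $\tau>h$ a.a.s.

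This completes the proof of Theorem 1. ∎

## 6. A by-product: fixed mean degree

The same tools give [5, Theorems 1 and 2].

**Corollary 5.** *Let $th_*=1$ and fix $\lambda>0$.*

*If $\lambda<1$, then $\tau=\Theta(\ln n)$ a.a.s. and $\lim_{d\to\infty}\limsup_n\mathbb P(\alpha>d)=0$. Moreover, $\liminf_n\mathbb P(\alpha=d)>0$ for $d=1$ and for every $d>p_*$.*

*If $\lambda>1$, then $\tau=\Omega(\ln n)$ a.a.s. and $\liminf_n\mathbb P(\alpha\ge d)>0$ for every $d>p_*$. If also $p^*=th^*=1$, then $\alpha>1$ a.a.s.*

*Proof.* **Upper bounds for $\lambda<1$.** Lemma 4 gives $\tau=O(\ln n)$ and $\alpha\le B\,2^{\sum_C|C|}$ a.a.s. Since $\mathbb E\sum_C|C|\le1/(1-\lambda)$, Markov's inequality gives the bound on $\mathbb P(\alpha>d)$.

**Lower bounds on $\tau$.** For a constant $\kappa>0$, with probability at least $\kappa^{h+1}$ the tree $\mathcal T$ is a path of length $h$ with all thresholds $1$, its deepest vertex firing and the others ready. Its root then fires at time $h$ and never again.

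Take $h=\lfloor\delta\ln n\rfloor$, with $\delta>0$ so small that $\kappa^{h+1}\ge n^{-1/5}$ and $\lambda^h\le n^{1/8}$. Lemma 2 with $k=h+1$ and $|R|=\lceil n^{1/4}\rceil$ gives $\tau>h$ a.a.s.

**Prescribed periods.** Fix $d>p_*$. Call a $d$-cycle a *clock* if no other arc touches it, all its vertices have $p_v=p_*$ and $th_v=1$, and initially one fires while the others are ready. A clock has period exactly $d$.

Each of the $\Theta(n^d)$ possible $d$-cycles is a clock with probability $\Theta(n^{-d})$, and distinct clocks are disjoint. So their number $Y$ satisfies $\mathbb EY=\Theta(1)$ and $\mathbb EY^2=O(1)$. Hence $\mathbb P(\alpha\ge d)\ge(\mathbb EY)^2/\mathbb EY^2=\Omega(1)$.

Now let $\lambda<1$. Harris's inequality [4] says that decreasing events of independent bits are positively correlated. Taking a product over all possible cycles gives
$$\mathbb P(\alpha=1)\ge\mathbb P(D\text{ is acyclic})\ge\prod_C(1-\pi^{|C|})\ge\exp\Big(-2\sum_{\ell\ge1}\lambda^\ell/\ell\Big)=(1-\lambda)^2 .$$
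The same bound on acyclicity holds for $D-V(C)$. The events "$C$ is a clock and $D-V(C)$ is acyclic" therefore have probability $\Theta(n^{-d})$ each. They are mutually exclusive and each forces $\alpha=d$, so $\mathbb P(\alpha=d)=\Omega(1)$.

**Persistence for $\lambda>1$ and $p^*=th^*=1$.** Section 3 with $\beta=1/5$ shows that at $\lambda=1$ there is a.a.s. a cycle of length at least $n^{1/10}$. By monotonicity this also holds for $\lambda>1$. Choose such a cycle using $D$ alone. Its initial pattern is a.a.s. nonconstant, and it stays so by Step 2 of Lemma 3. Firing never stops, so $\alpha>1$. ∎
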